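\documentclass[aps,pra,reprint,amsmath,amssymb]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\te}{\tilde{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Vortex dynamics in compressible spin-orbit coupled BECs at arbitrary Rabi frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Starting from the compressible two-component Gross-Pitaevskii equations with Raman-induced spin-orbit (SO) coupling, we prove a closed equation of motion for well separated vortices, with an error bound. No expansion in the Rabi frequency, the recoil momentum or the detuning is made, and the result holds everywhere inside the plane-wave and zero-momentum phases. The vortices move as massless charges in a dual uniaxial dielectric, whose permittivity we obtain in closed form. In particular, a vortex dipole in general travels obliquely to its own axis.
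\end{abstract}
\maketitle

\textit{Introduction:} A pair of Raman lasers can tie the momentum of the atoms in a Bose-Einstein condensate (BEC) to their pseudo-spin~\cite{Lin}. Depending on the Rabi frequency $\Omega$, the ground state of such a spin-orbit (SO) coupled gas is striped, a plane wave, or a zero-momentum condensate~\cite{Li}. Galilean invariance is lost, and the current is no longer the density times the phase gradient. The usual argument that a vortex is carried along by the superflow is therefore unavailable.

Toikka~\cite{Toikka} approached this problem through a boson-vortex duality, obtaining Maxwell-type equations and a generalised Magnus force. The phases are eliminated there by a saddle-point approximation that is exact at $\Omega=0$. The force contains an integral over the whole condensate, involving the undetermined response of the relative phase to a vortex displacement. The SO force is evaluated explicitly for an incompressible gas with $\Omega=0$.

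Single vortices in trapped SO coupled gases have been studied variationally~\cite{Fetter} and numerically~\cite{Kasamatsu}, and vortex molecules have been analysed for Rabi coupling without recoil~\cite{Tylutki,Calderaro}. The long-wavelength hydrodynamics is known to be anisotropic~\cite{Martone,Stringari}, with a reduced superfluid density along the Raman axis~\cite{Zhang}. An anisotropic Coulomb gas of vortices appears in a recent effective model of the thermal transition~\cite{YiThomas}. None of these works derives a law of motion with a controlled error. For the scalar Gross-Pitaevskii equation (GPE), such derivations exist~\cite{CJ,LinXin,JS,BJS,dPJM}.

Our key result is that vortices of circulation $q_j=\pm1$ in the full SO coupled GPE obey
\begin{equation}
\label{eq:law}
\frac{\rmd \vec R_i}{\rmd t}=\frac{\hbar\sqrt f}{m}\sum_{j\ne i}q_j\,
\frac{(-f\,y_{ij},\;x_{ij})}{x_{ij}^2+f\,y_{ij}^2},
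\end{equation}
where $(x_{ij},y_{ij})=\vec R_i-\vec R_j$. All the couplings enter through the single number $f\in(0,1)$ of Eq.~\eqref{eq:f}. The only small parameter is the ratio of core size to vortex separation, and the precise statement is Eq.~\eqref{eq:main}.

Equation~\eqref{eq:law} is Kirchhoff's law in the coordinates $(x/\sqrt f,y)$, as anisotropic hydrodynamics would suggest. No change of coordinates reduces the GPE itself to the scalar one, however. We follow the strategy of Refs.~\cite{CJ,LinXin,JS}, in which energy conservation controls the error in the momentum balance. The new work lies in treating a core without rotational symmetry, an energy density that need not be positive, a possible second ground state, and a current that differs from the canonical momentum.

\textit{Dual equations at arbitrary Rabi frequency:} We work in the untrapped plane and set $\hbar$, $m$ and the density at infinity to one. The energy density of the spinor $\chi$ is
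\[
\chi^\dagger h_0\chi+\tfrac g2\left(|\chi_1|^4+|\chi_2|^4\right)+g_{12}|\chi_1|^2|\chi_2|^2,
\]
where
\begin{equation}
h_0=\tfrac12(-\rmi\nabla+k_0\hat{\mathbf x}\sigma_z)^2+\tfrac\delta2\sigma_z+\tfrac\Omega2\sigma_x
\end{equation}
and $k_0,\Omega,g>0$. Put $G=(g-g_{12})/2$. The plane wave $\rme^{\rmi px}(\cos\frac\alpha2,-\sin\frac\alpha2)^{\mathrm T}$ of lowest energy has $p=-k_0\cos\alpha$, and $\alpha\in(0,\pi)$ minimises $(k_0^2-G)\sin^2\alpha+\delta\cos\alpha-\Omega\sin\alpha$. The minimum lies where $\delta\cos\alpha\le0$, and there this function is strictly convex in $\sin^2\alpha$. The minimisers are thus characterised by
\begin{equation}
\label{eq:Delta}
\Delta\equiv G+\frac{\Omega}{2\sin\alpha}-k_0^2\ge0,\qquad \delta=-2\Delta\cos\alpha .
\end{equation}
If $\Delta=0$ and $\cos\alpha\ne0$ there are two of them, and we choose either one.

With $\mu_0$ the chemical potential of this state, we define the dressed spinor $u=(u_1,u_2)^{\mathrm T}$ by
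\[
\chi=\rme^{\rmi(px-\mu_0t)}
\begin{pmatrix}\cos\frac\alpha2&\sin\frac\alpha2\\-\sin\frac\alpha2&\cos\frac\alpha2\end{pmatrix}u .
\]
The plane wave becomes $u_*=(1,0)^{\mathrm T}$. Let $\kappa=k_0\sin\alpha$, $\beta=2k_0\cos\alpha$, $\nu=|u|^2-1$ and $\Xi=\Im(\bar u_1u_2)$. We write the interaction as $\frac g2|u|^4-2G|\chi_1\bar\chi_2|^2$ and complete both squares about the plane wave. This shifts $\Omega$ to $\Omega+2G\sin\alpha$, and the remaining quadratic part of the grand-canonical energy is
\[
\begin{split}
&\tfrac12|\nabla u|^2+\kappa\Im(\bar u_1\partial_xu_2+\bar u_2\partial_xu_1)\\
&\qquad-\beta\Im(\bar u_2\partial_xu_2)+2(k_0^2+\Delta)|u_2|^2 .
\end{split}
\]
Dropping a constant and the derivative $\kappa\partial_x\Xi$, the energy is exactly $\cE=\int e$, with
\begin{subequations}
\label{eq:e}
\begin{align}
e&=\tfrac12|\cD_xu|^2+\tfrac12|\cD_yu|^2+U(u),\\
U&=2\Delta|u_2|^2+\tfrac g2\nu^2-2G\left|\chi_1\bar\chi_2+\tfrac12\sin\alpha\right|^2 .
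\end{align}
\end{subequations}
Here $\cD_x=\partial_x+K$, $\cD_y=\partial_y$ and $Ku=(2\rmi\kappa u_2,-\rmi\beta u_2)^{\mathrm T}$. The GPE is $\rmi\partial_tu=\delta\cE/\delta u^\dagger$.

We assume that the gas is inside one of its uniform phases, in the following sense.

(i) It is not at the critical point $\Delta=\cos\alpha=0$ that separates the plane-wave and zero-momentum phases.

(ii) If $g_{12}<g$, the optimal plane wave minimises the grand potential per unit area, and this remains true for nearby values of $g_{12}$ and $\Omega$.

For $g_{12}\ge g$ we have $e\ge0$, so the plane wave is automatically a ground state and only (i) is needed.

Define the current $J_l=\Im(u^\dagger\cD_lu)$, the canonical momentum $P_l=\Im(u^\dagger\partial_lu)$, the vorticity $\omega=\partial_xP_y-\partial_yP_x$, the stress $T_{kl}=\Re[(\partial_ku)^\dagger\cD_lu]$ and $\Pi=\Im(u^\dagger\partial_tu)$. Multiplying the GPE by $u^\dagger$ and by $\partial_ku^\dagger$ gives
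\begin{subequations}
\label{eq:cons}
\begin{align}
\label{eq:cont}
\partial_t\nu+\nabla\cdot\vec J&=0,\\
\label{eq:mom}
\partial_tP_k+\partial_lT_{kl}&=\partial_k(e+\Pi),
\end{align}
\end{subequations}
with repeated indices summed. These are Maxwell's equations in a medium. Indeed, set $B=-|u|^2$, $\vec E=(J_y,-J_x)$, $\vec D=(P_y,-P_x)$ and $H=e+\Pi$. Then Eq.~\eqref{eq:cont} is Faraday's law, $\nabla\cdot\vec D=\omega$ is Gauss' law, and Eq.~\eqref{eq:mom} is Amp\`ere's law with the vortex current $(\partial_lT_{yl},-\partial_lT_{xl})$. They hold for every $\Omega$, also inside the cores. To close them we need the relation between $\vec D$ and $\vec E$, and the vortex current.

\textit{A positive energy density:} Below, $C$ and $c$ denote positive constants whose values may change from line to line. Let $d$ be the distance from $u$ to the circle $\cV=\{\rme^{\rmi\varphi}u_*\}$, and put
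\[
\bar d=d+d^2,\qquad \cG=|\nabla u|^2+\bar d^{\,2}.
\]
Then $|e|+|T|\le C\cG$. Where $d\le\frac12$ we write $u=\rme^{\rmi\varphi}(u_*+w)$ with $\varphi=\arg u_1$ and $|w|=d$. There $\cG$ is comparable to $|\nabla\varphi|^2+|\nabla w|^2+|w|^2$, and $\vec P=\nabla\varphi+O(\cG)$. By the degree of $u$ on a curve we mean the winding number of $\varphi$.

We claim that there are $d_0\in(0,\frac12)$ and a phase-invariant, locally Lipschitz function $\Phi(u)$, with $|\Phi|\le C\bar d^{\,2}$, such that $\te=e-\partial_x\Phi(u)$ satisfies
\begin{equation}
\label{eq:coercive}
0\le\te\le C\cG,\qquad \cG\le C(\te+\mathbf 1_F).
\end{equation}
Here $F$ is the set where $d\ge d_0$. It contains any droplets of the second ground state.

Consider first the density $e_0$ obtained by putting $G=0$ in Eq.~\eqref{eq:e}. If $\Delta>0$, the claim holds with $\Phi=0$. If $\Delta=0$, then $\beta\ne0$ by (i). The variable $z=(\bar u_1+\bar u_2\tan\alpha)u_2$ obeys $\partial_xz=\rmi\beta z$ and $\partial_x\nu=4\kappa\Im z$, both up to $O(|u||\cD_xu|)$. Let
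\[
\Psi=\frac{\nu\Im z}{4\kappa}+\frac{\Re z\,\Im z}{2\beta},
\]
multiplied by a smooth cutoff that equals one for $\nu\le1$ and zero for $\nu\ge2$. For $\nu\le1$ we find
\[
\partial_x\Psi=\tfrac12|z|^2+O\big(|\nu z|+(|\nu|+|z|)|\cD_xu|\big),
\]
while $|z|\le C\nu$ for $\nu\ge1$. Hence $\partial_x\Psi\ge\frac14|z|^2-Ce_0$ everywhere. Taking for $\Phi$ a small negative multiple of $\Psi$ gives $\te_0\ge c(e_0+|z|^2)$. Since $|z|\ge|u_2|/2$ near $\cV$, Eq.~\eqref{eq:coercive} follows. For $G\le0$ the same $\Phi$ works, because $e\ge e_0$.

For $G>0$, let $e'$ be the density \eqref{eq:e} with a slightly larger $G'$ and the same $\Delta$ and $\alpha$. By Eq.~\eqref{eq:Delta} it describes the optimal plane wave at nearby $g_{12}$ and $\Omega$. Every path $u(x)$ from $\cV$ to $\cV$ has $\int e'\rmd x\ge0$, since otherwise repeating it would contradict (ii). Define $\Phi'(u)$ as the infimum of $\int e'\rmd x$ over paths of any length from $\cV$ to $u$. This is Ma\~n\'e's action potential~\cite{Mane}. It vanishes on $\cV$, and appending a straight segment traversed at speed $\bar d$ shows that its local Lipschitz constant is at most $C\bar d$. Appending an arbitrary path shows that $e'-\partial_x\Phi'\ge0$. The claim now follows from $e=(G/G')e'+(1-G/G')e_0$.

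Let $Z$ be the set where $d\ge d_0/2$. The function $h=\min\{(d-d_0/2)_+,d_0/2\}$ satisfies $|\nabla h|\le C\te\,\mathbf 1_Z$. The Sobolev inequality $\|h\|_2\le C\|\nabla h\|_1$ therefore gives
\begin{equation}
\label{eq:iso}
|F|^{1/2}\le C\!\int_Z\te,\qquad \int\cG\le C\!\int\te+C\Big(\int\te\Big)^2 .
\end{equation}
This holds on the plane if $d\to0$ at infinity, and on any domain with $d<d_0/2$ on the boundary. By the Sobolev-Poincar\'e inequality it also holds on an annulus of fixed aspect ratio, provided that $Z$ covers at most half of it.

\textit{The dual dielectric:} For a uniform flow $u=\rme^{\rmi bx}(u_*+w)$ with $w_1$ real, the energy density is, to second order,
\[
\begin{split}
&\tfrac12|\rmi bu_*+Kw|^2+\tfrac12U''[w,w]\\
&\quad=\tfrac12b^2+2\kappa b\Re w_2+2(k_0^2+\Delta)|w_2|^2+2gw_1^2\\
&\qquad-2G\left[(\cos\alpha\Re w_2-w_1\sin\alpha)^2+(\Im w_2)^2\right],
\end{split}
\]
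where $U''$ is the Hessian at $u_*$. This form is positive definite by Eq.~\eqref{eq:coercive}. Its minimum over $w$ is $fb^2/2$, where
\begin{equation}
\label{eq:f}
f=1-\frac{k_0^2\sin^2\alpha}{k_0^2+\Delta-\dfrac{gG\cos^2\alpha}{g-G\sin^2\alpha}}\in(0,1).
\end{equation}
The minimum is attained at $w=ba$, for a real spinor $a$ satisfying
\begin{equation}
\label{eq:a}
\begin{gathered}
\rmi u_*+Ka=(\rmi f,-\rmi\beta a_2)^{\mathrm T},\\
\Re[(\rmi u_*+Ka)^\dagger Kw]+U''[a,w]=0\quad\text{for all }w.
\end{gathered}
\end{equation}
We put
\[
\rho=\begin{pmatrix}f&0\\0&1\end{pmatrix},\qquad M=\begin{pmatrix}a_1&-a_2\\a_2&a_1\end{pmatrix},\qquad \Lambda=\pi\sqrt f .
\]
The matrix $\rho$ acts on spatial vectors, and $M$ acts on spinors, with $Mu_*=a$. A slow uniform flow has $\vec J=\rho\vec P$, so the dual medium has permittivity $1$ along $x$ and $1/f$ along $y$.

We next separate a given flow from an arbitrary spinor. Let $\theta$ be a smooth phase, defined modulo $2\pi$, and let $\vec b=\nabla\theta$. Suppose that $\ell=|\vec b|+|\nabla\vec b|^{1/2}$ is small, and define $v$ by
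\begin{equation}
\label{eq:v}
u=\rme^{\rmi\theta}(1+b_xM)v .
\end{equation}
Then $\ell^2+\cG(u)$ and $\ell^2+\cG(v)$ are comparable. We write $\cR$ for any term bounded by $C\ell(\ell^2+\cG)$. Where $v=\rme^{\rmi\varphi}(u_*+w)$ with $|w|\le\frac12$, we have
\[
\begin{split}
\rme^{-\rmi(\theta+\varphi)}u&=u_*+w+b_xa,\\
\rme^{-\rmi(\theta+\varphi)}\nabla u&=\rme^{-\rmi\varphi}\nabla v+\rmi\vec b\,u_*,
\end{split}
\]
up to $O(\ell^2+\ell\cG^{1/2})$. Moreover, up to $O(\cG)$, the imaginary parts of $\rme^{-\rmi\varphi}\partial_lv_1$, $\rme^{-\rmi\varphi}(\cD_lv)_1$ and $\rme^{-\rmi\varphi}\partial_lv_2$ are $P_l(v)$, $J_l(v)$ and $\partial_l\Xi(v)$. On substitution in $e$, the terms bilinear in $b_x$ and $w$ cancel by Eq.~\eqref{eq:a}. We obtain
\begin{subequations}
\label{eq:expand}
\begin{align}
\vec P(u)&=\vec P(v)+\vec b+O(\ell^2+\cG),\\
\vec J(u)&=\vec J(v)+\rho\vec b+O(\ell^2+\cG),\\
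e(u)&=e(v)+\tfrac12\vec b\cdot\rho\vec b+\vec b\cdot\rho\vec P(v)\notag\\
&\quad-\beta a_2b_x\partial_x\Xi(v)+\cR,\\
T_{kl}(u)&=T_{kl}(v)+b_k(\rho\vec b)_l+b_kJ_l(v)+P_k(v)(\rho\vec b)_l\notag\\
&\quad-\beta a_2\delta_{lx}b_x\partial_k\Xi(v)+\cR .
\end{align}
\end{subequations}
These relations also hold where $d(v)>\frac12$, because there $\cG(v)\ge c(1+|v|^4+|\nabla v|^2)$. Moving the derivative off $\Xi$ gives
\begin{equation}
\label{eq:split}
\begin{split}
\te(u)&=\te(v)+\tfrac12\vec b\cdot\rho\vec b+\vec b\cdot\rho[\vec P(u)-\vec b\,]\\
&\quad+\partial_xS+\cR,
\end{split}
\end{equation}
where $S=\Phi(v)-\Phi(u)-\beta a_2b_x\Xi(v)$ obeys $|S|\le C[\ell^2+\bar d(u)^2]$.

We can now state the result precisely. For $\vec r=(x,y)$, let $\varrho$ and $\vartheta$ be the modulus and argument of $x/\sqrt f+\rmi y$. Distances, discs and circles will always refer to the norm $\varrho$. For $N$ charges $q_j=\pm1$ with $\sum_jq_j=0$, put $\mu_R=2\pi\sum_jq_j\delta_{\vec R_j}$ and
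\begin{equation}
W(R)=-\Lambda\sum_{i\ne j}q_iq_j\ln\varrho(\vec R_i-\vec R_j).
\end{equation}
This is the conserved Hamiltonian of Eq.~\eqref{eq:law}. We compare vorticities in the norm $\|\mu\|=\sup\int\eta\,\mu$, where the supremum is over compactly supported $\eta$ with $|\nabla\eta|\le1$. For nearby configurations, $\|\mu_X-\mu_R\|$ is comparable to $\sum_j|\vec X_j-\vec R_j|$.

Let $\vec R_j(t)$ solve Eq.~\eqref{eq:law} without collisions for $0\le t\le t_0$. Let $u$ be any solution of the GPE for which $u-u_*$ is continuous in time with values in $H^2(\mathbb R^2)$. (Such solutions conserve $\cE$. They exist for all $H^2$ data by Eq.~\eqref{eq:iso} and the usual argument for cubic equations in the plane~\cite{BG}.) With $1/\eps$ the scale of the vortex separation, define
\[
\begin{gathered}
\omega_\eps(\vec r,t)=\eps^{-2}\omega(\vec r/\eps,t/\eps^2),\\
\xi(t)=\|\omega_\eps(t)-\mu_{R(t)}\|,\\
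\zeta=\xi(0)+\big[\cE-N(\Lambda|\ln\eps|+\gamma)-W(R(0))\big]_+,
\end{gathered}
\]
where $\gamma$ is the core energy defined in Eq.~\eqref{eq:gamma}. Thus $\zeta$ measures the error in the initial positions and the excess energy. \emph{Under assumptions (i) and (ii), for all sufficiently small $\eps$ and $\zeta$,}
\begin{equation}
\label{eq:main}
\sup_{0\le t\le t_0}\xi(t)\le C\left(\zeta+\eps^{\lambda_0}\right).
\end{equation}
\emph{The constants $C$ and $\lambda_0>0$ do not depend on $\eps$ or $u$, and there are initial states with $\zeta\to0$ as $\eps\to0$.} The next three sections prove this statement.

\textit{Energy of one vortex:} Let $\cB_s$ be the disc of radius $s$ about the origin and $\Gamma(s)$ the circulation of $\vec P(u)$ around it. We write $\oint_s=\partial_s\int_{\cB_s}$. On a circle where $d\le\frac12$,
\begin{equation}
\label{eq:circ}
\Gamma(s)=2\pi\deg u+O\Big(\oint_s\cG\Big).
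\end{equation}
Take $\theta=q\vartheta$ with an integer $q\ne0$. Integrating Eq.~\eqref{eq:split} over $A=\cB_{s'}\setminus\cB_s$, with $s$ large, gives
\begin{equation}
\label{eq:ann}
\begin{split}
\int_A\te(u)&=\int_A\te(v)+q^2\Lambda\ln\frac{s'}s\\
&\quad+q\sqrt f\int_s^{s'}[\Gamma(\varrho)-2\pi q]\frac{\rmd\varrho}\varrho\\
&\quad+O\Big(\frac{1+\int_A\cG}{s}+\oint_s\bar d^{\,2}+\oint_{s'}\bar d^{\,2}\Big).
\end{split}
\end{equation}

Let $m_q(L)$ be the minimum of $\int_{\cB_L}\te$ among spinors that equal $u^{(q)}=\rme^{\rmi q\vartheta}(u_*+q\,\partial_x\vartheta\,a)$ on the boundary. A minimiser exists by Eq.~\eqref{eq:coercive}, since $\int\te$ and $\int e$ differ by a fixed boundary term. Extending it by $u^{(q)}$ and using Eq.~\eqref{eq:ann} with $v=u_*$, we get
\begin{equation}
\label{eq:mono}
m_q(L')\le m_q(L)+q^2\Lambda\ln(L'/L)+C/L
\end{equation}
for $L'>L$. We now show that
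\begin{equation}
\label{eq:core}
m_q(L)\ge\Lambda\ln L-C_q .
\end{equation}
Since $m_{-1}=m_1$ by reflection in $y$, these two inequalities give a finite core energy,
\begin{equation}
\label{eq:gamma}
\gamma=\lim_{L\to\infty}\left[m_{\pm1}(L)-\Lambda\ln L\right],
\end{equation}
together with the bound $m_{\pm1}(L)\ge\Lambda\ln L+\gamma-C/L$.

To prove Eq.~\eqref{eq:core}, let $u$ be a minimiser for large $L$, extended by $u^{(q)}$. It is continuous by elliptic regularity, and $Z$ is a compact subset of $\cB_L$.

First, for every $E_0$ there is a constant $C_2$ with the following property. A disc of radius $r$, with $C_2(1+|F|^{1/2})\le r\le L$ and energy at most $E_0$, cannot be centred in $Z$. Suppose that it were, and consider concentric circles of radius $s\in(r/Q^2,r/Q)$, with $Q$ large and $C_2=CQ^2$. Those that lie more than half in $F$ have measure at most one with respect to $\rmd s/s$. One of the others therefore has $s\oint\te\le E_0/(\ln Q-1)$. By Eq.~\eqref{eq:coercive}, $d$ is small at some point of this circle. Since $|\nabla d^2|\le C\te$ as long as $d<d_0$, it is small on the whole circle.

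Intersect the enclosed disc with $\cB_L$. The result is a convex set containing a disc of radius $s/2$. On its boundary, $s\int(|\varphi'|^2+|w'|^2+|w|^2)$ tends to zero as $Q\to\infty$, where primes denote tangential derivatives; the arc of $\partial\cB_L$ contributes $O(Q^{-2})$. In particular $\varphi$ is single valued there. Interpolating $\varphi$ to its mean and $w$ to zero, linearly along rays from the centre of the inscribed disc, gives a competitor of small energy. By minimality and Eq.~\eqref{eq:iso}, $\int\cG(u)$ over the set is small. The Euler-Lagrange equation gives $|\nabla^2u|\le C(|\nabla u|+|u|+|u|^3)$ for the Laplacian, and hence a uniform H\"older bound at unit scale, up to $\partial\cB_L$. So $d<d_0/2$ at the original centre when $Q$ is large, a contradiction.

Second, we choose a centre for the vortex. Call $S\subset Z$ a cluster if, for some point of $Z$ and some $r\ge1$, it consists of the points of $Z$ within distance $r$ of that point, and $Z$ has no points at distances between $r$ and $4r$. Two clusters are nested or disjoint, by the triangle inequality. Divide $Z$ into finitely many pieces by linking points at distance at most one. Every cluster is a union of pieces. Each piece has a degree, and the degrees add up to $q\ne0$. A cluster of non-zero degree therefore contains either a maximal proper subcluster of non-zero degree, or a piece of non-zero degree that lies in no proper subcluster. Descending from $Z$ in this way, we reach a point of $Z$ such that every cluster containing it has non-zero degree.

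Third, let $A_k$ be the annulus with radii $2^k$ and $2^{k+1}$ about this point. Call it heavy if its energy exceeds $8\Lambda\ln2$. Among the indices with $2C_2(1+|F|^{1/2})\le2^k\le L$, call $k$ clean if none of $A_{k-1},\dots,A_{k+2}$ is heavy. For clean $k$, the first step with $E_0=32\Lambda\ln2$ shows that $A_k\cup A_{k+1}$ avoids $Z$. Thus $A_k$ surrounds a cluster, and $u$ has non-zero degree on it. Apply Eq.~\eqref{eq:ann} with $q$ replaced by the sign of this degree. We can choose $s$ and $s'$ within $2^{k/2}$ of the edges so that $\oint\cG\le C2^{-k/2}$ on both circles. With Eq.~\eqref{eq:circ} this gives
\[
\int_{A_k}\te\ge\Lambda\ln2-C2^{-k/2}.
\]

All the annuli lie in $\cB_{9L}$, whose energy is $m_q(L)+O(1)$. A heavy annulus spoils at most four indices. The energy outside the clean annuli is therefore at least $2\Lambda\ln2$ for each index that is not clean. It is also at least $\int_Z\te\ge c|F|^{1/2}$. Averaging these two bounds and adding the clean annuli, we find
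\[
m_q(L)\ge\Lambda\ln\frac{L}{1+|F|^{1/2}}+c|F|^{1/2}-C,
\]
which implies Eq.~\eqref{eq:core}.

We also need a lower bound without boundary conditions. Suppose that an arbitrary spinor satisfies
\begin{equation}
\label{eq:lochyp}
\int_{\cB_L}\!\cG\le C\ln^2L,\quad\int_0^L\!|\Gamma(s)-2\pi q|\,\rmd s\le CL^{1-\lambda}
\end{equation}
with $0<\lambda\le1$. Then, for some $\sigma>0$ depending on $\lambda$,
\begin{equation}
\label{eq:local}
\int_{\cB_L}\te\ge m_q(L)-CL^{-\sigma}.
\end{equation}

To see this, let $s_0=L^{1-\lambda/2}$, and call $s\in(s_0,L)$ regular if $\oint_s\cG\le L^{-1/4}$ and $u$ has degree $q$ on that circle. The degree is defined because $d^2\le C\oint_s\cG$ there. By Eqs.~\eqref{eq:circ} and \eqref{eq:lochyp}, the other radii have measure $O(L^{-\sigma})$ with respect to $\rmd s/s$. Fix a regular $s'=L[1-O(L^{-\sigma})]$, and let $Y(s)$ be the integral of $\te(v)$ over $\cB_{s'}\setminus\cB_s$. For regular $s\le L/2$, Eq.~\eqref{eq:ann} gives
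\[
\int_{\cB_L}\te\ge\int_{\cB_s}\te+q^2\Lambda\ln\frac Ls+Y(s)-CL^{-\sigma}.
\]
On the circle $s$ we have $v=\rme^{\rmi\varphi}(u_*+w)$ with $\varphi$ single valued. Between $s$ and $2s$, interpolate $\varphi$ linearly to its mean and $w$ to zero. By Poincar\'e's inequality on the circle, this extension of $v$ has energy at most $Cs\oint_s\te(v)=-CsY'(s)$. Through Eq.~\eqref{eq:v}, and up to a constant phase, it yields a competitor for $m_q(2s)$. Equations~\eqref{eq:circ}--\eqref{eq:mono} then give
\[
m_q(L)\le\int_{\cB_s}\te+q^2\Lambda\ln\frac Ls-CsY'(s)+CL^{-\sigma}.
\]
Hence $-CsY'\ge Y+y$ at all regular $s\le L/2$, where $y=m_q(L)-\int_{\cB_L}\te-CL^{-\sigma}$. If $y>0$, integration gives $Y(s_0)+y\ge c\,yL^{\lambda/2C}$, since $Y$ is monotone. But $Y\le C\ln^2L$. So $y$ is bounded by a negative power of $L$, which proves Eq.~\eqref{eq:local}.

\textit{Energy of several vortices:} From now on lengths are measured in units of $1/\eps$ and times in units of $1/\eps^2$. Accordingly $\vec P$, $\vec J$, $\vec b$, $\ell$ and $S$ are divided by $\eps$, and $e$, $\te$, $\cG$, $T$, $\Pi$ and $\omega$ by $\eps^2$. Energies are unchanged. We write $O(\eps^+)$ for a quantity bounded by a positive power of $\eps$, uniformly in $u$ and $t$. Since $\cE\le N\Lambda|\ln\eps|+C$, Eq.~\eqref{eq:iso} gives, at all times,
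\begin{equation}
\label{eq:apriori}
\int\cG\le C\ln^2\eps,\qquad\|\bar d\,\|_2\le C\eps|\ln\eps| .
\end{equation}

We use the following consequence of the vortex-ball construction and the Jacobian estimate (Ref.~\cite{SS}, Theorems 4.1 and 6.1, with balls of total radius $\eps^{1/3}$; see also Ref.~\cite{JSoner}). Let $\psi$ be a complex function with $|\psi|\to1$ at infinity and
\[
\int\left[|\nabla\psi|^2+\eps^{-2}(1-|\psi|^2)^2\right]\le C_0|\ln\eps| .
\]
For small $\eps$ there is then a measure $\mu=2\pi\sum_in_i\delta_{\vec r_i}$, with integers $n_i$ and $\sum_i|n_i|\le C_1(C_0)$, such that $\|\nabla\times\Im(\bar\psi\nabla\psi)-\mu\|\le\eps^{1/4}$.

We apply this to $\psi=(1-d/d_0)_+\rme^{\rmi\varphi}$, with $\eps|\ln\eps|$ in place of $\eps$. The hypothesis holds by Eqs.~\eqref{eq:coercive} and \eqref{eq:apriori}. As $|\vec P-\Im(\bar\psi\nabla\psi)|\le C\eps\cG$, we get $\|\omega_\eps-\mu\|\le\eps^{1/5}$.

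Among the exponents $\lambda=2^{-k}/(10N)$ with $0\le k\le C_1^2$, there is one for which no distance between the $\vec r_i$ lies in $(\eps^{2\lambda},\eps^\lambda]$. Merge the points that are within $\eps^{2\lambda}$ of each other, and discard the neutral groups. This changes $\mu$ by $O(\eps^{2\lambda})$. The discs of radius $\eps^\lambda/2$ about the remaining points are disjoint. Testing $\omega_\eps-\mu$ against functions of the radius shows that they satisfy Eq.~\eqref{eq:lochyp} in the original units. By Eqs.~\eqref{eq:core} and \eqref{eq:local}, each has energy at least $(1-\lambda)\Lambda|\ln\eps|-C$. Hence at most $N$ points remain.

The function $\xi(t)$ is continuous, because
\[
\|\omega(u)-\omega(u')\|\le\|u-u'\|_2\,\|\nabla(u+u')\|_2 .
\]
Let $[0,t_*]\subset[0,t_0]$ be the maximal interval on which $\xi$ does not exceed a small constant $c_0$. On it, testing against a cone centred at $\vec R_j$ shows that one of the remaining points lies near each $\vec R_j$. There is then exactly one, and a test function that is constant near $\vec R_j$ shows that its charge is $q_j$.

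Let $4r_0$ be smaller than all the distances between the $\vec R_j(t)$, with $c_0\ll r_0$. Let $\phi$ be a smooth cutoff equal to one for $\varrho\le r_0$ and zero for $\varrho\ge2r_0$. We define the actual vortex positions by
\begin{equation}
\label{eq:X}
\vec X_j(t)=\frac1{2\pi q_j}\int\vec r\,\phi(\vec r-\vec R_j(t))\,\omega_\eps .
\end{equation}
We have just shown that
\begin{equation}
\label{eq:conc}
\|\omega_\eps-\mu_X\|\le r^2,
\end{equation}
where $r\ge\eps^{1/4}$ is a fixed positive power of $\eps$. In particular, $\xi$ and $\sum_j|\vec X_j-\vec R_j|$ are comparable up to $O(\eps^+)$.

Now take $\theta=\sum_jq_j\vartheta(\vec r-\vec X_j)$ in Eq.~\eqref{eq:v}. Then $\rho\vec b=\sqrt f\,\nabla^\perp A_0$, where $\nabla^\perp=(-\partial_y,\partial_x)$ and $A_0=\sum_jq_j\ln\varrho(\vec r-\vec X_j)$ is proportional to the dual electrostatic potential. At a small distance $\varrho$ from $\vec X_j$,
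\[
|A_0|=-\ln\varrho+c_j+O(\varrho),\qquad\Lambda\sum_jc_j=W(X).
\]
Let $\Theta(s)$ equal one for $|s|\le\ln(1/r)$ and fall linearly to zero at $|s|=\ln(1/r)+r$. The weight $\Theta(A_0)$ vanishes on the discs of radii $r\rme^{c_j-Cr}$ about the $\vec X_j$. By Eqs.~\eqref{eq:local} and \eqref{eq:conc}, the total energy of these discs is at least
\[
N[\Lambda\ln(r/\eps)+\gamma]+W(X)-O(\eps^+).
\]

Outside the discs we integrate Eq.~\eqref{eq:split} against $\Theta(A_0)$. The terms $\partial_xS$ and $\cR$ contribute $O(\eps r^{-2}\ln^2\eps)$. The field $\Theta(A_0)\rho\vec b$ equals $\sqrt f\,\nabla^\perp\int_0^{A_0}\Theta$. This potential is constant near each vortex, has gradient $O(1/r)$, and decays at infinity by neutrality. After integration by parts, the term containing $\vec P-\vec b$ is $O(r)$ by Eq.~\eqref{eq:conc}, and the term $\frac12\vec b\cdot\rho\vec b$ gives $N\Lambda\ln(1/r)+O(r)$. Altogether,
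\begin{equation}
\label{eq:lower}
\begin{split}
\cE\ge{}&N(\Lambda|\ln\eps|+\gamma)+W(X)\\
&+\int\Theta(A_0)\,\te(v)-O(\eps^+).
\end{split}
\end{equation}

Let $\mathcal A$ be the union of the annuli $r_0\le\varrho(\vec r-\vec R_j)\le2r_0$. On $\mathcal A$ we have $\Theta(A_0)=1$, and Eq.~\eqref{eq:iso} applies to $v$ because of Eq.~\eqref{eq:apriori}. Both $\cE$ and $W(R)$ are conserved, and $|W(X)-W(R)|\le C\xi+O(\eps^+)$. Therefore
\begin{equation}
\label{eq:excess}
\int_{\mathcal A}\cG(v)\le C(\zeta+\xi)+O(\eps^+).
\end{equation}
This bounds the sound and spin waves in $\mathcal A$.

The same estimates provide initial states with $\zeta\to0$. Start from $\theta=\sum_jq_j\vartheta(\vec r-\vec R_j(0))$. Using cutoffs, replace its regular part by a constant within distance $\sqrt\eps$ of each vortex, and make $\theta$ vanish beyond distance $1/\sqrt\eps$. Take $v=u_*$ outside the discs of radius $\sqrt\eps$, and phase-rotated minimisers of $m_{q_j}(1/\sqrt\eps)$ inside. By Eqs.~\eqref{eq:split} and \eqref{eq:gamma} the energy is $N(\Lambda|\ln\eps|+\gamma)+W+o(1)$. Also $\xi(0)\le\|\vec P-\nabla\theta\|_1=O(\sqrt\eps\ln^2\eps)$. Smoothing the state changes both quantities arbitrarily little.

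\textit{Dynamical equation for the vortices:} We first show that the constitutive relation $\vec J=\rho\vec P$ survives in the time-dependent problem. Call a field $V$ negligible, and write $V\approx0$, if there are constants $\sigma>0$, $k$ and $C$ such that
\[
\Big|\int_0^t\rmd t'\!\int\eta V\Big|\le C\eps^\sigma L^k\|\eta\|_{C^k}
\]
for all $t\le t_*$, all $L\ge1$ and all smooth $\eta(\vec r,t')$ supported in $|\vec r|\le L$. Spatial derivatives of negligible fields are negligible. By Eq.~\eqref{eq:apriori}, so are $\nu$, $\Xi$, $\eps\vec P$ and their time derivatives, as well as $\eps e$, $\eps T$ and $\eps\cG$.

Suppose that a vector field has norm $O(\ln^2\eps)$ in $L^1+L^2$ at each time, as $\vec P$, $\vec J$ and $\vec b$ do. Then
\begin{equation}
\label{eq:liouville}
\nabla\times\vec V\approx0,\quad\nabla\cdot\rho\vec V\approx0\quad\Longrightarrow\quad\vec V\approx0 .
\end{equation}
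Indeed, decompose a test field as $\vec\eta=\rho\nabla h_1+\nabla^\perp h_2$. The $h_i$ solve Poisson equations whose sources are derivatives of $\vec\eta$, so they decay as $|\vec r|^{-1}$ and their gradients as $|\vec r|^{-2}$. Cut them off at radius $2L\eps^{-\sigma'}$. The discarded part of $\vec\eta$ is $O(L\eps^{\sigma'}\|\eta\|_\infty)$ in $L^2\cap L^\infty$. The remaining part is controlled by the hypotheses if $\sigma'<\sigma/k$.

Return briefly to the original units, multiply the GPE by $2(Mu)^\dagger$ and take the real part. The result is
\[
\begin{split}
-2a_1\Pi-2a_2\partial_t\Xi={}&\Re[(\cD_lMu)^\dagger\cD_lu]+U'(u)[Mu]\\
&-\partial_l\Re[(Mu)^\dagger\cD_lu].
\end{split}
\]
Expanding about $\cV$ and using Eq.~\eqref{eq:a}, the first two terms on the right add up to $fP_x-J_x-\beta a_2\partial_x\Xi+O(\cG)$. After rescaling, the last term is $\eps$ times the divergence of a field bounded by $C(\cG^{1/2}+\eps\cG)$. We are left with
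\[
J_x-fP_x\approx2a_1\eps\Pi .
\]
The gradient of $\eps\Pi$ is negligible by Eq.~\eqref{eq:mom}. Since $J_y=P_y$, Eq.~\eqref{eq:liouville} gives $\vec J\approx\rho\vec P$. The continuity equation \eqref{eq:cont} now yields $\nabla\cdot\rho(\vec P-\vec b)\approx0$, while $\nabla\times(\vec P-\vec b)\approx0$ by Eq.~\eqref{eq:conc}. A second use of Eq.~\eqref{eq:liouville} gives
\begin{equation}
\label{eq:fields}
\vec P\approx\vec b,\qquad\vec J\approx\rho\vec b .
\end{equation}
In this averaged sense, $\vec D$ and $\vec E$ are the electrostatic fields of point charges in the dielectric.

Let $\eta$ be one Cartesian component of $\vec r\,\phi(\vec r-\vec R_j)$, and $X_j$ the same component of $\vec X_j$. Equations~\eqref{eq:mom} and \eqref{eq:X} give the exact identity
\begin{equation}
\label{eq:force}
2\pi q_j\dot X_j=\int\omega_\eps\,\partial_t\eta-\int\partial_l(\nabla^\perp\eta)_k\,T_{kl}.
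\end{equation}
Both integrands are supported in $\mathcal A$, so the stress in the core never enters. The first integral is $O(\eps^+)$ by Eq.~\eqref{eq:conc}. In the second we insert Eq.~\eqref{eq:expand}, which on $\mathcal A$ reads
\[
\begin{split}
T_{kl}={}&b_k(\rho\vec b)_l+b_k(\vec J-\rho\vec b)_l+(\vec P-\vec b)_k(\rho\vec b)_l\\
&-\beta a_2\delta_{lx}b_x\partial_k\Xi(v)+O\big(\cG(v)+\eps+\eps\cG\big).
\end{split}
\]
The term with $\Xi$ contributes $O(\eps^+)$ after integration by parts. The last term is controlled by Eq.~\eqref{eq:excess}. In the two linear terms we replace the coefficient $\vec b$ by the corresponding field of charges at the $\vec R_j$. This costs $C\xi+O(\eps^+)$, because $\vec P$ and $\vec J$ are bounded in $L^1(\mathcal A)$ by Eq.~\eqref{eq:excess}. The coefficients are then smooth and independent of $\eps$, so the time integrals of these terms are $O(\eps^+)$ by Eq.~\eqref{eq:fields}.

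It remains to evaluate the first term. Since $\nabla\cdot\nabla^\perp\eta=0$, we may replace it by the Maxwell stress $b_k(\rho\vec b)_l-\frac12\delta_{kl}\vec b\cdot\rho\vec b$, which is divergence free away from the charges. Its contribution to Eq.~\eqref{eq:force} is the outward flux through an arbitrarily small circle about $\vec X_j$, contracted with the constant vector $\nabla^\perp\eta$.

Split $\vec b=\vec b^{\,\mathrm s}+\vec b^{\,\mathrm o}$ into the field of vortex $j$ and that of the others, and let $\vec V_j(X)=\rho\vec b^{\,\mathrm o}(\vec X_j)$. The flux quadratic in $\vec b^{\,\mathrm s}$ vanishes by inversion symmetry, and the flux quadratic in $\vec b^{\,\mathrm o}$ vanishes as the circle shrinks. As $\rho\vec b^{\,\mathrm s}$ is tangent to the circle, the mixed flux tends to
\[
(\vec V_j)_l\oint(b^{\mathrm s}_kn_l-n_kb^{\mathrm s}_l)=2\pi q_j(\hat{\mathbf z}\times\vec V_j)_k,
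\]
where $\vec n$ is the unit normal and the integral is over arc length. Contraction with $\nabla^\perp\eta$ gives $2\pi q_j\vec V_j\cdot\nabla\eta$. We conclude that
\begin{equation}
\label{eq:integrated}
\begin{split}
\vec X_j(t)={}&\vec X_j(0)+\int_0^t\big[\vec V_j(X)+O(\zeta+\xi)\big]\rmd t'\\
&+O(\eps^+).
\end{split}
\end{equation}
The velocity $\vec V_j(R)$ is exactly the right-hand side of Eq.~\eqref{eq:law}, and it is Lipschitz near the trajectory. Subtracting the equation for $\vec R_j$ gives $\xi(t)\le C\zeta+O(\eps^+)+C\int_0^t\xi$. Gr\"onwall's inequality yields the bound \eqref{eq:main} on $[0,t_*]$. For small $\eps$ and $\zeta$ this bound is less than $c_0$, so $t_*=t_0$. This completes the proof.

In the dual language, Eq.~\eqref{eq:law} is the force balance $\vec E+\dot{\vec R}_j\times B\hat{\mathbf z}=0$. The Magnus term carries the full density, $|B|=1$, and the Rabi and SO couplings act only through the permittivity. For well separated vortices this replaces the non-local force of Ref.~\cite{Toikka} by an explicit pair interaction. The two hyperfine components also keep their vortices together. After removal of the factor $\rme^{\rmi px}$, their canonical momenta are $\cos^2\frac\alpha2\,\vec P$ and $\sin^2\frac\alpha2\,\vec P$, up to a gradient and $O(\eps\cG)$. Their vorticities therefore concentrate at the same points $\vec X_j$.

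To illustrate the result, take $\delta=0$ and $g_{12}=g$. Every $\Omega>0$ other than $2k_0^2$ is then covered, with
\begin{equation}
f=\begin{cases}1-(\Omega/2k_0^2)^2,&\Omega<2k_0^2,\\ 1-2k_0^2/\Omega,&\Omega>2k_0^2.\end{cases}
\end{equation}
This is the superfluid fraction of Ref.~\cite{Zhang}, and the agreement persists for $g_{12}\ne g$ in the zero-momentum phase. In the plane-wave phase, the expression of Ref.~\cite{Zhang} follows from Eq.~\eqref{eq:f} on replacing $g/(g-G\sin^2\alpha)$ by one. The difference arises because the density adjusts to the flow: vortices probe the stiffness at fixed chemical potential.

Consider a vortex dipole of length $s$ whose axis makes an angle $\theta_0$ with the Raman direction. By Eq.~\eqref{eq:law}, its speeds across and along that axis are
\begin{equation}
\label{eq:dipole}
V_\perp=\frac{\hbar\sqrt f}{ms},\qquad
\frac{V_\parallel}{V_\perp}=\frac{(1-f)|\sin\theta_0\cos\theta_0|}{\cos^2\theta_0+f\sin^2\theta_0}.
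\end{equation}
The transverse speed measures $f$ whatever the orientation. The ratio $V_\parallel/V_\perp$, which vanishes in an ordinary BEC, reaches $(1-f)/(2\sqrt f)$ at $\tan\theta_0=1/\sqrt f$.

\textit{Conclusions:} The law of motion \eqref{eq:law}, with the coefficient \eqref{eq:f} and the error bound \eqref{eq:main}, closes the dual description of well separated vortices in the uniform phases of an SO coupled BEC, without restriction to weak Rabi coupling. Equation~\eqref{eq:lower} and the matching trial state also determine their minimal energy up to $o(1)$. The result concerns the mean-field dynamics of neutral configurations in an untrapped gas, and we have not optimised the exponent $\lambda_0$. It does not cover the stripe phase, which has a second gapless mode, or the critical point, where $f$ vanishes; our constants are not uniform as either is approached.

\end{document}
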